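\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The right large deviation formula for the maximal eigenvalue is an inequality: Gaussian and Wishart matrices of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nadal and Majumdar computed, for large $N$, the right tail of the maximal eigenvalue of an $N\times N$ GUE matrix together with its prefactor. We prove that their formula is an upper bound for every $N$ and at every point beyond the spectral edge, and we bound its relative error explicitly. We prove the same for the tail probability in the Gaussian and Laguerre (Wishart) ensembles, for every Dyson index $\beta\ge1$ and every aspect ratio. The ratio of the exact tail to the large deviation formula increases with the threshold, and its limit is a Stirling factor smaller than one. The proof applies a comparison principle to a nonlinear recursion relation that holds for general $\beta$. In the double scaling limit we obtain two-sided bounds on the Tracy-Widom $\beta$ tail on the whole positive axis.
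\end{abstract}

\section{Introduction}

The eigenvalues of the classical random matrix ensembles have a joint density of the form
\begin{equation}\label{jpdf}
\frac1{Z_N}\prod_{i=1}^N f(\lambda_i)\prod_{j<k}|\lambda_j-\lambda_k|^{\beta}.
\end{equation}
Writing $\theta=\beta/2$, we consider two weights.

\noindent$\diamond$ Gaussian: $f(x)=e^{-\theta x^2/2}$ on the real line. The values $\beta=1,2,4$ give the GOE, GUE and GSE.

\noindent$\diamond$ Laguerre: $f(x)=x^{\theta(M-N+1)-1}e^{-\theta x}$ on $x>0$, with real $M>N-1$. For integer $M$ and $\beta=1,2$ these are the eigenvalues of $YY^\dagger$, where $Y$ is an $N\times M$ matrix of independent standard real or complex Gaussian variables.

The spectral edge is $t_+=2\sqrt N$ in the first case and $t_+=(\sqrt M+\sqrt N)^2$ in the second. We study the tail $T(t)=\mathbb P(\lambda_{\max}>t)$ and the density $p(t)=-T'(t)$ for $t>t_+$. Three kinds of results are available.

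\medskip
\noindent{\bf Typical fluctuations:} In the Gaussian case, $N^{1/6}(\lambda_{\max}-2\sqrt N)$ converges in law to the Tracy-Widom distribution $F_\beta$ \cite{TW,RRV}. Dumaz and Vir\'ag \cite{DV} found the power of $s$ in its right tail. Borot and Nadal \cite{BN} predicted the full expansion, whose leading term is
\begin{equation}\label{TWtail}
\mathcal T_\beta(s)=\frac{\Gamma(\beta/2)}{2\pi(4\beta)^{\beta/2}}\;s^{-3\beta/4}\,e^{-\frac23\beta s^{3/2}} .
\end{equation}
Duan \cite{Duan} recently proved this expansion to all orders, for each fixed $\beta>0$ as $s\to\infty$.

\medskip
\noindent{\bf Large deviations:} At a macroscopic distance from the edge, the exponential rate was obtained in \cite{BDG,MV}. Nadal and Majumdar \cite{NM} found the prefactor for the GUE, using recursion relations for orthogonal polynomials on a half-line. They left the extension of their method to $\beta=1,4$ and to Wishart matrices as open directions. The prefactor for general $\beta$ was computed by Forrester \cite{F1,F2} and by Borot and Nadal \cite{BN}; in the Gaussian case the large $N$ expansions they use are justified by \cite{BG}. For unitary ensembles, asymptotics that hold uniformly from moderate to very large deviations were proved in \cite{EKS}.

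\medskip
\noindent{\bf Bounds at finite size:} Ledoux and Rider \cite{LR} proved, for $\beta\ge1$, bounds of the form $Ce^{-\beta s^{3/2}/C}$ in the Tracy-Widom variable $s$. Estimates with the optimal exponent, $\exp[-\frac23\beta s^{3/2}(1\pm\epsilon)]$, were obtained in \cite{BBBK,Bas}. They require $N$ and $s$ to exceed thresholds depending on $\epsilon$, and they do not see the prefactor. Sharper bounds, with unspecified constants, are known for the GUE \cite{PZ}.

\medskip
None of these results says how accurate the large deviation formula is for a given matrix and a given threshold, or on which side of the truth it lies. We answer both questions. The two ensembles are treated together, with the following notation.
\begin{center}
\begin{tabular}{l|ccccc}
 & $\sigma(t)$ & $\omega=\sigma'$ & $\ell(t)$ & $t_c$ & $R$\\ \hline
Gaussian & $1$ & $0$ & $t$ & $0$ & $\sqrt N$\\
Laguerre & $t$ & $1$ & $t-M+N$ & $M+N$ & $\sqrt{MN}$
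\end{tabular}
\end{center}
For $t>t_+=t_c+2R$, define $\varphi>0$, $Q$, $v$ and $\varepsilon$ by
\begin{equation}
t=t_c+2R\cosh\varphi,\qquad Q=2R\sinh\varphi,\qquad v=\frac1{e^{2\varphi}-1},\qquad \varepsilon=\frac{\sigma}{Q^2}.
\end{equation}
The rate function is $S(t)=\int_{t_+}^t Q/\sigma$. Explicitly,
\begin{align*}
S&=N(\sinh2\varphi-2\varphi) &&\text{(Gaussian)},\\
S&=Q-(M+N)\varphi+(M-N)\ln\frac{\sqrt M\,e^{\varphi}+\sqrt N}{\sqrt N\,e^{\varphi}+\sqrt M} &&\text{(Laguerre)}.
\end{align*}
The large deviation formulas of \cite{NM,F1,F2,BN} for the tail and the density can be written as
\begin{equation}\label{LD}
\widehat T(t)=\frac{\Gamma(\theta)}{2\pi}\left(\frac{\sigma}{\theta R^2}\right)^{\theta}
\frac{e^{(\theta-1)\varphi}}{(2\sinh\varphi)^{3\theta}}\;e^{-\theta S},
\qquad \widehat p(t)=\frac{\theta Q}{\sigma}\,\widehat T(t).
\end{equation}
Let $\mu(x)=\ln\Gamma(x)-(x-\frac12)\ln x+x-\frac12\ln2\pi$ be the remainder in Stirling's formula, so that $0<\mu(x)<1/(12x)$. Put $K=e^{-\mu(\theta N)}$ in the Gaussian case and $K=e^{-\mu(\theta N)-\mu(\theta M)}$ in the Laguerre case. Finally, let
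\begin{equation}
\kappa=3-\frac2\beta,\qquad E=(3\beta-2)\,\varepsilon\left(1+\frac{5\kappa v}6\right),\qquad G=4+6v .
\end{equation}

\medskip
\noindent{\bf Theorem.} {\it Let $\beta\ge1$ and $N\ge1$, and in the Laguerre case let $M>N-1$. Then $T/\widehat T$ is nondecreasing on $(t_+,\infty)$ and tends to $K<1$. For every $t>t_+$,
\begin{equation}\label{mainT}
\frac{K\,e^{-E}}{1+\varepsilon G}\;\le\;\frac{\mathbb P(\lambda_{\max}>t)}{\widehat T(t)}\;\le\;K ,
\end{equation}
\begin{equation}\label{mainp}
K\,e^{-E}\;\le\;\frac{p(t)}{\widehat p(t)}\;\le\;K(1+\varepsilon G).
\end{equation}
If $\beta\ge2$, then $p/\widehat p$ is also nondecreasing, and $p\le K\widehat p$.}

\medskip
The constant $K$ is optimal for every $N$, $M$ and $\beta$. Since $E+\varepsilon G\le6\beta\varepsilon(1+2v)$, Eq.~\eqref{mainT} has the simpler consequence
\begin{equation}\label{simple}
K\,e^{-6\beta\chi}\le\frac{T(t)}{\widehat T(t)}\le K,\qquad \chi=\varepsilon(1+2v)=\frac{\sigma\,(t-t_c)}{Q^3}.
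\end{equation}
Thus $T\sim K\widehat T$ whenever $\beta\chi\to0$. This covers moderate, large and very large deviations at once. The ratio $M/N$ is unrestricted, and $\beta$ may vary with $N$. Three special cases show what the theorem gives.

\medskip
\noindent{\bf The GUE:} In the normalization of \cite{NM} the weight is $e^{-x^2}$, and the rate function is $\psi_+(z)=\frac12z\sqrt{z^2-2}+\ln[(z-\sqrt{z^2-2})/\sqrt2]$. For every $N\ge1$ and every $t>\sqrt{2N}$, the density of $\lambda_{\max}$ in this normalization is
\begin{equation}\label{GUE}
\frac{\sqrt N\;e^{-2N\psi_+(t/\sqrt N)}}{2\pi\sqrt2\,(t^2-2N)}\;e^{-r},\qquad
0<r<\frac1{12N}+\frac{2t}{(t^2-2N)^{3/2}} .
\end{equation}
This follows from the theorem at $\beta=2$ by using $E\le4\chi$ and rescaling $t$ by $\sqrt2$. The formula of \cite{NM} is Eq.~\eqref{GUE} with $r=0$.

\medskip
\noindent{\bf Real Wishart matrices:} For all $M\ge N\ge1$ and $t>(\sqrt M+\sqrt N)^2$,
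\begin{equation}
\mathbb P(\lambda_{\max}>t)=\frac14\sqrt{\frac{t}{\pi MN\sinh^3\varphi}}\;e^{-(S+\varphi)/2-r},\qquad
0<r<\frac1{6M}+\frac1{6N}+6\chi .
\end{equation}

\medskip
\noindent{\bf The Tracy-Widom law:} For every $\beta\ge1$ and every $s>0$,
\begin{equation}\label{TWbound}
\frac{\exp\left[-\frac{5(3\beta-2)^2}{48\beta}\,s^{-3/2}\right]}{1+\frac34s^{-3/2}}\;\le\;\frac{1-F_\beta(s)}{\mathcal T_\beta(s)}\;\le\;1 .
\end{equation}

\medskip
As in \cite{NM}, the argument rests on a nonlinear recursion relation. Ours does not come from orthogonal polynomials. It comes from a linear differential-difference system for Selberg-type integrals, due to Davis \cite{Davis} for $\beta=1$ and extended by Forrester \cite[\S4.6.4]{Fbook}, which has been used for exact computations at small $N$ \cite{FK}. We observe that the ratios of consecutive unknowns obey a cooperative system, so that they can be compared with explicit algebraic functions. Comparison for cooperative systems is classical \cite{Walter}, and so is the use of Riccati inequalities to bound ratios of special functions (see e.g.\ \cite{Segura}). The formulas \eqref{LD} are not new. To our knowledge, the monotonicity and the inequalities are.

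Section~\ref{sec:not} reduces the problem to estimating one logarithmic derivative. Section~\ref{sec:rec} derives the recursion. The upper and lower bounds are proved in Sections~\ref{sec:up} and~\ref{sec:low}, and the double scaling limit is taken in Section~\ref{sec:TW}.

\section{Notations and normalization}\label{sec:not}

We set $n=N-1$ and $X=1/\theta$, so that $\kappa=3-X$. For $\beta\ge1$ we have $0<X\le2$ and $1\le\kappa<3$. A prime denotes $d/dt$ and a dot denotes $d/d\varphi=Q\,d/dt$. In both ensembles
\begin{equation}\label{pearson}
(\sigma f)'=\theta(\omega-\ell)f,\qquad Q^2=\ell^2-4N\sigma,\qquad Q'=1+2v .
\end{equation}
Let $\iota=\omega Q/\sigma$, which lies in $[0,1)$. Then
\begin{equation}\label{dots}
\dot v=-2v(1+v),\qquad \dot\varepsilon=-\varepsilon(2+4v-\iota),\qquad \dot\iota=\iota(1+2v-\iota)\ge2\iota v .
\end{equation}
In particular $v$, $\varepsilon$, $E$ and $\varepsilon G$ decrease to zero, and $\iota$ is nondecreasing.

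Let $\rho=(\ell-Q)/(2\sigma)>0$ be the smaller root of $\sigma\rho^2-\ell\rho+N=0$. It satisfies
\begin{equation}\label{rho}
N/\rho-\sigma\rho=Q,\qquad \sigma\rho=\omega N+vQ,\qquad (\sigma\rho)'=-v .
\end{equation}
We will repeatedly use functions of the form $u=\rho-\eta/Q$, with $\eta=\eta(t)$. Writing $P(u)=\sigma u^2-\ell u+n$, we get from Eqs.~\eqref{pearson} and \eqref{rho}
\begin{equation}\label{ueta}
P(u)=\eta-1+\varepsilon\eta^2,\qquad (\sigma u)'=-v+\varepsilon\eta(1+2v-\iota)-\varepsilon\dot\eta .
\end{equation}

Placing the maximal eigenvalue at $t$ in Eq.~\eqref{jpdf} gives
\begin{equation}
p(t)=\frac{NZ_n}{Z_N}\,f(t)\,\frac{c_0(t)}{Z_n},\qquad
c_0(t)=\int_{x_i<t}|V(x)|^\beta\prod_{i=1}^n(t-x_i)^\beta f(x_i)\,dx_i .
\end{equation}
Here $V$ is the Vandermonde determinant, $Z_n$ is the normalization for $n$ particles with the same weight $f$, and $c_0=Z_0=1$ if $n=0$. Define
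\begin{equation}
W=\frac{c_0'}{\beta c_0},\qquad \widehat W=\rho-\frac{1+\kappa v}{Q}.
\end{equation}
Differentiating Eq.~\eqref{LD} shows that $\widehat p\,'/\widehat p=f'/f+\beta\widehat W$. Therefore
\begin{equation}\label{logder}
\left(\ln\frac p{\widehat p}\right)'=\beta\,(W-\widehat W).
\end{equation}

The constant of integration is fixed at $t=\infty$. By dominated convergence, $c_0\sim Z_nt^{\beta n}$. The Mehta and Laguerre forms of Selberg's integral \cite[Ch.~4]{Fbook} give, in the Gaussian and Laguerre cases respectively,
\[
\frac{NZ_n}{Z_N}=\frac{\theta^{\theta n+1/2}\,\Gamma(\theta)}{\sqrt{2\pi}\;\Gamma(\theta N)},\qquad\quad
\frac{NZ_n}{Z_N}=\frac{\theta^{\theta(M+N-1)}\,\Gamma(\theta)}{\Gamma(\theta M)\Gamma(\theta N)} .
\]
On the other side, $\widehat p\sim\frac{\Gamma(\theta)}{2\pi}\theta^{1-\theta}R\,\sigma^{\theta-1}t^{-2\theta}e^{-\theta S}$, where, up to $o(1)$,
\begin{align*}
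S&=t^2/2-N-2N\ln t+N\ln N &&\text{(Gaussian)},\\
S&=t-(M+N)(1+\ln t)+M\ln M+N\ln N &&\text{(Laguerre)}.
\end{align*}
Expressing $\Gamma(\theta N)$ and $\Gamma(\theta M)$ through $\mu$, we obtain
\begin{equation}\label{limit}
\lim_{t\to\infty}p(t)/\widehat p(t)=K .
\end{equation}

It remains to bound $W-\widehat W$ on both sides. All quantities in the theorem are continuous in $\beta$. The inequalities and the monotonicity therefore pass to the limit $\beta\downarrow1$, and the limit of $T/\widehat T$ then follows from Eq.~\eqref{mainT}. We assume $\beta>1$ in Sections~\ref{sec:rec} to~\ref{sec:low}.

\section{Recursion relations for general $\beta$}\label{sec:rec}

\subsection{The linear system}

Let $n\ge1$, and let $e_j$ denote the elementary symmetric polynomial of degree $j$. Define
\[
\Pi=|V(x)|^\beta\prod_{i=1}^n(t-x_i)^{\beta-1}f(x_i),\qquad
c_k(t)=\int_{x_i<t}e_{n-k}(t-x_1,\dots,t-x_n)\,\Pi\,dx
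\]
for $0\le k\le n$, with $c_{-1}=c_{n+1}=0$. For $k=0$ this agrees with the previous definition. With $D=\prod_j(z-x_j)$, the generating function is
\[
\Psi(t,z)=\int_{x_i<t} D\,\Pi\,dx=\sum_{k=0}^nc_k(t)(z-t)^k .
\]
We include a derivation of the known system \cite{Davis,Fbook,FK} in the form that we need.

Put $D_i=D/(z-x_i)$, which does not depend on $x_i$. We have
\[
\sum_i\int\frac{\partial}{\partial x_i}\big[\sigma(x_i)D_i\,\Pi\big]\,dx=0 .
\]
There are no boundary terms, because $\beta>1$ and $\sigma f$ vanishes at the lower end of the support. The derivative produces three terms. By Eq.~\eqref{pearson}, the weight contributes
\[
\theta\sum_i\big(\omega-\ell(x_i)\big)D_i=\theta\big[(\omega-\ell(z))\,\partial_zD+nD\big].
\]
Since $\sigma$ is affine, the Vandermonde factor contributes
\[
\beta\sum_{i<j}\frac{\sigma(x_i)D_i-\sigma(x_j)D_j}{x_i-x_j}=\theta\,\sigma(z)\,\partial_z^2D ,
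\]
and the factors $(t-x_i)^{\beta-1}$ contribute
\[
-(\beta-1)\sum_i\frac{\sigma(x_i)D_i}{t-x_i}=-\frac{\beta-1}{z-t}\Big[\sigma(t)\,D\sum_i\frac1{t-x_i}-\sigma(z)\,\partial_zD\Big].
\]
Adding the three terms and integrating against $\Pi$, we find
\[
\sigma(t)\Psi_t=(\beta-1)\sigma(z)\Psi_z+\theta(z-t)\big[\sigma(z)\Psi_{zz}+(\omega-\ell(z))\Psi_z+n\Psi\big].
\]
The coefficient of $(z-t)^k$ gives
\begin{equation}\label{linear}
X\sigma c_k'=\sigma(k+1)(k+2)\,c_{k+1}+k\big[\omega(k+\kappa-1)-\ell\big]c_k+(n-k+1)\,c_{k-1}.
\end{equation}

\subsection{The nonlinear recursion}

Set $W_k=(k+1)c_{k+1}/c_k$. Then $W_k>0$ for $k<n$ and $W_n=0$. The case $k=0$ of Eq.~\eqref{linear} shows that $W_0=W$. Subtracting the equations for $c_{k+1}'/c_{k+1}$ and $c_k'/c_k$ gives, for $0\le k\le n-1$,
\begin{equation}\label{chain}
\begin{split}
X\sigma\frac{W_k'}{W_k}=\mathcal F_k(W):={}&\sigma\big[(k+3)W_{k+1}-(k+2)W_k\big]+\omega(2k+\kappa)-\ell\\
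&+\frac{(k+1)(n-k)}{W_k}-\frac{k(n-k+1)}{W_{k-1}} .
\end{split}
\end{equation}
The last term is absent for $k=0$. The key property is that $\mathcal F_k$ is nondecreasing in both neighbours $W_{k\pm1}$.

\subsection{Three properties of the solution}

\noindent{\bf Elementary bounds:} For $k<n$,
\begin{equation}\label{trivial}
\sigma W_k>\omega(n-k).
\end{equation}
In the Gaussian case this is positivity. In the Laguerre case all $t-x_i$ lie in $(0,t)$, so that $j\,e_j<t\,(n-j+1)\,e_{j-1}$, and we take $j=n-k$. Dominated convergence also gives $W\sim n/t$, so $\sigma W$ is bounded as $t\to\infty$.

\medskip
\noindent{\bf Monotonicity:} For $k<n$,
\begin{equation}\label{mono}
(\sigma W_k)'\le0 .
\end{equation}
To prove this, substitute $x_i=t-\sigma y_i$. The range of $y_i$ is $(0,\infty)$ or $(0,1)$, independently of $t$. Up to a function of $t$, we have $f(t-\sigma y)=\tilde f(y)e^{\theta ty}$ with $\tilde f$ independent of $t$. Hence $\sigma W_k=(k+1)I_{k+1}/I_k$, where
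\[
I_k=\int_{y_1<\dots<y_n}e_{n-k}(y)\,|V(y)|^\beta\prod_iy_i^{\beta-1}\tilde f(y_i)\,e^{\theta ty_i}\,dy_i .
\]
(This representation also shows that the $c_k$ are smooth.) Let $\nu_k$ be the probability measure proportional to the integrand, and let $j=n-k$. Then $(\ln\sigma W_k)'$ is a positive multiple of the covariance of $\sum_iy_i$ and $e_{j-1}/e_j$ under $\nu_k$. The first function is increasing in each variable. The second is nonincreasing in each variable, by Newton's inequalities.

We apply the FKG inequality in the following form \cite{KR}: if a density $\pi$ on $\mathbb R^n$ satisfies $\pi(y\vee y')\,\pi(y\wedge y')\ge\pi(y)\,\pi(y')$, then increasing functions have nonnegative covariance. The ordered region is convex and closed under $\vee$ and $\wedge$, so it suffices to check that the mixed second derivatives of $\ln\pi$ are nonnegative there. As a function of two of its variables, $e_j=a_0+a_1(y_a+y_b)+a_2y_ay_b$ with $a_0,a_1,a_2\ge0$. Thus, for the density of $\nu_k$,
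\[
\frac{\partial^2\ln\pi}{\partial y_a\,\partial y_b}=\frac{\beta}{(y_a-y_b)^2}+\frac{a_0a_2-a_1^2}{e_j^2}\ge\frac{\beta}{(y_a-y_b)^2}-\frac1{(y_a+y_b)^2}\ge0 .
\]
The covariance above is therefore nonpositive, which proves Eq.~\eqref{mono}.

\medskip
\noindent{\bf A Riccati inequality:} The case $k=0$ of Eq.~\eqref{chain} can be rewritten as
\[
\kappa(\sigma W)'+P(W)=3\sigma\,(W'+W^2-WW_1).
\]
Let $s_m=\sum_i(t-x_i)^{-m}$, and take averages with the normalized integrand of $c_0$. The averages of $s_1^2$ and $s_2$ are finite because $\beta>1$. We have
\[
W=\langle s_1\rangle,\qquad WW_1=\langle s_1^2-s_2\rangle,\qquad W'=\beta\,{\rm Var}(s_1)-\langle s_2\rangle .
\]
Consequently
\begin{equation}\label{riccati}
\kappa(\sigma W)'+P(W)=3\sigma(\beta-1)\,{\rm Var}(s_1)\ge0 .
\end{equation}
This also holds for $n=0$, where $W=0$.

\section{Right tail of the distribution of $\lambda_{\max}$: upper bound}\label{sec:up}

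By Eqs.~\eqref{logder} and \eqref{limit}, an upper bound on $p$ follows from a lower bound on $W$.

\subsection{Comparison principle}

For $u>0$, put $q=n/u-\sigma u$ and $\Phi=(\sigma u-\omega n)/q$.

\medskip
\noindent{\bf Lemma 1.} {\it Let $n\ge1$, and let $u$ be a $C^1$ function on $(t_+,\infty)$ with $\sigma u\le\omega n$ near $t_+$. Suppose that, at every point where $\sigma u>\omega n$, we have $q>0$ and
\begin{equation}\label{hyp}
P(u)>\kappa\Phi,\qquad P(u)>3\Phi+X\min\{0,(\sigma u)'\}.
\end{equation}
Then $W>u$ on $(t_+,\infty)$.}

\medskip
\noindent{\it Proof.} Where $\sigma u\le\omega n$, the claim follows from Eq.~\eqref{trivial}. We therefore work on a maximal open interval on which $\sigma u>\omega n$. Its left endpoint $t_0$ is larger than $t_+$.

We first extend $u$ to a sequence. Let $A=\sigma u+n/u$, and for real $k\in[0,n]$ let $u_k$ be the smaller root of
\begin{equation}\label{uk}
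\sigma u_k^2-(A-\omega k)u_k+n-k=0 .
\end{equation}
Thus $2\sigma u_k=A-\omega k-q_k$, where $q_k$ is the square root of the discriminant. We have $u_0=u$ and $q_0=q$.

In the Gaussian case $q_k^2=q^2+4k$. In the Laguerre case, $n/t<u<\sqrt{n/t}$ and $t>n$ give $n<A<n+t<2t$, and
\[
q_k^2=(k+2t-A)^2-4t\,(n+t-A).
\]
In both cases $q_k$ is positive, increasing and concave in $k$. Hence $u_k$ is convex in $k$. Also $A>\omega n$, so $u_k>0$ for $k<n$ and $u_n=0$.

Differentiating Eq.~\eqref{uk} in $k$ and in $t$ gives
\begin{equation}\label{derivs}
b_k:=-\sigma\,\partial_ku_k=\frac{\sigma(1-\omega u_k)}{q_k},\qquad
\sigma\frac{u_k'}{u_k}=-b_k+\frac{\sigma(1-A')}{q_k}.
\end{equation}
By convexity, $b_k\le b_0$. For integer $k$, the differences $\Delta_k=u_k-u_{k+1}$ satisfy $\sigma\Delta_k\le b_k$ and $\Delta_k\le\Delta_{k-1}$. We substitute $(n-k)/u_k=A-\omega k-\sigma u_k$ in Eq.~\eqref{chain}. With $d=A+\kappa\omega-\ell$, the result is
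\begin{equation}\label{Fu}
\mathcal F_k(u)=d-3\sigma\Delta_k+k\sigma(\Delta_{k-1}-\Delta_k)\ge d-3b_k .
\end{equation}
We also record that
\begin{equation}\label{dict}
u\,d=P(u)+\kappa\omega u,\qquad u\,b_0=\Phi+\omega u .
\end{equation}

As $t\downarrow t_0$, we have $\sigma u\to\omega n$, and then $\sigma u_k\to\omega(n-k)$. By Eq.~\eqref{trivial}, $W_k>u_k$ for all $k<n$ just after $t_0$. Suppose that there is a first $t$ at which $W_k=u_k$ for some $k<n$. At that point $W_j\ge u_j$ for all $j$, so $\mathcal F_k(W)\ge\mathcal F_k(u)$. Eqs.~\eqref{chain} and \eqref{Fu} give
\begin{equation}\label{contact}
d-3b_k\le X\sigma\,W_k'/W_k .
\end{equation}
We bound the right side in two ways.

First, by Eq.~\eqref{mono} it is at most $-X\omega$. Hence $d+X\omega\le3b_0$, which by Eq.~\eqref{dict} means $P(u)\le3\Phi$.

Second, $W_k'\le u_k'$ at a first contact. Eqs.~\eqref{derivs} and \eqref{contact} then give
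\[
d\le\kappa b_k+X\sigma(1-A')/q_k .
\]
If $A'\ge1$, this implies $d\le\kappa b_0$, that is $P(u)\le\kappa\Phi$, contrary to Eq.~\eqref{hyp}. If $A'<1$, the right side is largest at $k=0$. Then $d\le3b_0+X\sigma u'/u$, that is $P(u)\le3\Phi+X(\sigma u)'$. Together with $P(u)\le3\Phi$, this again contradicts Eq.~\eqref{hyp}. So there is no contact. \hfill$\square$

\subsection{Choice of the comparison function}

\noindent{\bf Lemma 2.} {\it For $\beta\ge2$ we have $W>\widehat W$. For every $\beta>1$ we have
\begin{equation}\label{Y}
W>\widehat W-\frac YQ,\qquad Y=3Xv\,\frac{\varepsilon G}{1+\varepsilon G}.
\end{equation}}

\noindent{\it Proof.} Take $u=\rho-\eta/Q$ with $\eta=1+\kappa v+Y$, where $Y=0$ for the first statement and $Y$ is given by Eq.~\eqref{Y} for the second. If $N=1$, then $\rho Q=1-\sigma\rho^2<\eta$, so $u<0=W$. Now let $N\ge2$. Since $u\to-\infty$ at the edge, we only need to check the hypotheses of Lemma~1 at points where $\sigma u>\omega n$. At such points $0<u<\rho$.

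Put $\delta=\varepsilon\eta$ and $\zeta=\delta(1+2v)-\iota\varepsilon$. Then $\zeta>0$. By Eq.~\eqref{rho},
\[
\frac nu-\frac N\rho=\frac{\eta-1+\eta\sigma\rho/Q}{u}\ge\delta Q,\qquad \sigma u=\sigma\rho-\delta Q .
\]
It follows that $q\ge Q(1+2\delta)>0$ and $\sigma u-\omega n=Q(v-\delta+\iota\varepsilon)$. Therefore
\[
\Phi\le\frac{v-\delta+\iota\varepsilon}{1+2\delta}=v-\frac{\zeta}{1+2\delta}.
\]
Since $\eta\ge1$, Eq.~\eqref{ueta} gives
\[
P(u)=\kappa v+Y+\eta\delta,\qquad (\sigma u)'\le-v+\zeta+2\kappa\varepsilon v(1+v)-\varepsilon\dot Y .
\]
The first condition in Eq.~\eqref{hyp} is now clear, because $\Phi<v$. The second holds as soon as
\begin{equation}\label{check}
\eta\delta+Y+\frac{3\zeta}{1+2\delta}>X\min\big\{\,v,\;\zeta+2\kappa\varepsilon v(1+v)-\varepsilon\dot Y\,\big\}.
\end{equation}

Consider first $\beta\ge2$ and $Y=0$, so that $X\le1$ and $\kappa\ge2$. If $\delta\ge1$, then $\eta\delta>\kappa v\ge Xv$. If $\delta<1$, then $3/(1+2\delta)>X$ and $\eta^2>2\kappa v(1+v)$. In either case Eq.~\eqref{check} holds.

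Now let $Y$ be given by Eq.~\eqref{Y}. Write $Y=Xvh$, with $h=3\lambda$ and $\lambda=\varepsilon G/(1+\varepsilon G)$. If $h\ge1$, then $Y\ge Xv$ and Eq.~\eqref{check} holds. Suppose that $h<1$, so that $\varepsilon G<1/2$ and $1-\lambda>2/3$. Then $\eta\le1+3v\le G/2$, which gives $\delta<1/4$ and $3/(1+2\delta)>2\ge X$. This disposes of the terms in $\zeta$.

Next, by Eq.~\eqref{dots},
\[
-\frac{\dot Y}Y=2(1+v)+(1-\lambda)\Big[2+4v-\iota+\frac{12v(1+v)}G\Big].
\]
Here $2(1+v)=G/3+2/3$, and the bracket is at most $G-4/3$. Hence
\[
-\varepsilon\,\frac{\dot Y}Y\le\frac{\varepsilon G}3+(1-\lambda)\varepsilon G=\frac{\lambda}{3(1-\lambda)}+\lambda\le\frac h2 ,
\]
and so $-X\varepsilon\dot Y\le hY$. We also have $Y=3Xv\varepsilon G(1-\lambda)\ge8X\varepsilon v(1+v)$. Eq.~\eqref{check} therefore follows from
\[
\eta^2+8X(1-h)\,v(1+v)>2X\kappa\,v(1+v).
\]
This is obvious if $4(1-h)\ge\kappa$. Otherwise write $\eta=1+av$, with $a=\kappa+Xh>3-X\kappa/4$. Since $X\kappa=X(3-X)\le9/4$, we get $a>9/4\ge X\kappa$. Then $\eta^2>2av(1+v)\ge2X\kappa v(1+v)$, as required. \hfill$\square$

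\subsection{Bounds on the distribution}

For $\beta\ge2$, Lemma~2 and Eqs.~\eqref{logder} and \eqref{limit} show that $p/\widehat p$ increases to $K$. This is the last statement of the theorem.

For general $\beta$, we compare $p$ with the derivative of $\widehat T$. From Eq.~\eqref{LD},
\begin{equation}\label{That}
-\widehat T'=\widehat p\,(1+\varepsilon g),\qquad g=2+X+6v-\iota,\qquad 0<g\le G .
\end{equation}
Using Eq.~\eqref{dots} and $g\ge2-\iota+6v$, we have
\[
-\frac1\varepsilon\frac{d(\varepsilon g)}{d\varphi}=g\,(2+4v-\iota)+12v(1+v)+\dot\iota\ge(32-8\iota)v+36v^2\ge6vG .
\]
Since $\beta Y=6v\varepsilon G/(1+\varepsilon G)$, Lemma~2 gives
\[
\frac d{d\varphi}\ln\frac p{-\widehat T'}=\beta Q(W-\widehat W)-\frac d{d\varphi}\ln(1+\varepsilon g)>-\beta Y+\frac{6v\varepsilon G}{1+\varepsilon g}\ge0 .
\]
Thus the ratio $m=p/(-\widehat T')$ is increasing, and its limit is $K$ by Eq.~\eqref{limit}. This proves the upper bound in Eq.~\eqref{mainp}.

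Integrating $p=-m\widehat T'$ from $t$ to infinity gives $m(t)\widehat T(t)\le T(t)\le K\widehat T(t)$. This is the upper bound in Eq.~\eqref{mainT}, and it shows that $T/\widehat T\to K$. It also gives the monotonicity, since
\[
(T/\widehat T)'=-\widehat T'\,(T-m\widehat T)/\widehat T^2\ge0 .
\]

\section{Right tail of the distribution of $\lambda_{\max}$: lower bound}\label{sec:low}

We now bound $W$ from above, using the Riccati inequality \eqref{riccati} and the fact that $\sigma W$ is bounded at infinity.

\subsection{Solution of the Riccati inequality}

We first show that $W\le\rho$. Let $J=\sigma(W-\rho)$. Eqs.~\eqref{rho} and \eqref{riccati} give
\[
\kappa\sigma J'>J\,(\ell-\sigma W-\sigma\rho).
\]
If $J$ were positive at some point, it would remain positive. For large $t$ the factor $\ell-\sigma W-\sigma\rho$ exceeds $\sigma/2$, so $J$ would then grow exponentially. This is impossible, since $\sigma W$ and $\sigma\rho$ are bounded at infinity.

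Next, Eq.~\eqref{ueta} with $\eta=1+\kappa v$ gives $\kappa(\sigma\widehat W)'+P(\widehat W)=\varepsilon\Lambda$, where
\begin{equation}
\Lambda=1+\kappa-\kappa\iota+(4\kappa+3\kappa^2-\kappa^2\iota)\,v+5\kappa^2v^2 .
\end{equation}
The function $\Lambda$ is positive and decreasing in $t$. So is $H=\sigma^2\Lambda/Q^3$, because $Q$ and $Q/\sigma$ are nondecreasing.

Let $\widehat J=\sigma(W-\widehat W)$. Since $W\le\rho$ and $\widehat W\le\rho$, we have $\ell-\sigma W-\sigma\widehat W\ge Q$. Wherever $\widehat J\ge0$, Eq.~\eqref{riccati} therefore gives
\[
\kappa\widehat J'\ge(W-\widehat W)(\ell-\sigma W-\sigma\widehat W)-\varepsilon\Lambda\ge\frac Q\sigma\,(\widehat J-H).
\]
If $\widehat J>H$ at some point, then $\widehat J-H$ increases from that point on, and $\widehat J'$ stays above a positive constant. This contradicts the boundedness of $\widehat J$ at infinity. Hence $\widehat J\le H$, that is
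\begin{equation}\label{Wup}
W-\widehat W\le\varepsilon\Lambda/Q .
\end{equation}

\subsection{Bounds on the distribution}

Let $L=\kappa(1+5\kappa v/6)$, so that $E=\beta\varepsilon L$. By Eq.~\eqref{dots},
\[
-\frac{d(\varepsilon L)}{d\varphi}-\varepsilon\Lambda=\varepsilon\Big[\kappa-1+\frac{\kappa^2(2+\iota)}6\,v\Big]\ge0 .
\]
Combining this with Eqs.~\eqref{logder}, \eqref{limit} and \eqref{Wup}, we find
\[
\ln\frac{K\widehat p(t)}{p(t)}=\beta\int_t^\infty(W-\widehat W)\,dt'\le\beta\int_\varphi^\infty\varepsilon\Lambda\,d\varphi'\le E(t).
\]
This is the lower bound in Eq.~\eqref{mainp}. With Eq.~\eqref{That}, it gives $m\ge Ke^{-E}/(1+\varepsilon G)$. Since $T\ge m\widehat T$, the lower bound in Eq.~\eqref{mainT} follows. The proof of the theorem is complete.

\section{Double scaling limit and the Tracy-Widom tail}\label{sec:TW}

Because the theorem holds all the way down to the edge, we can take the double scaling limit directly in the inequalities. In the Gaussian case, set $t=2\sqrt N+sN^{-1/6}$ with $s>0$ fixed, and let $N\to\infty$. Then $\varphi\sim\sqrt s\,N^{-1/3}$, and
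\[
S\to\tfrac43s^{3/2},\qquad \widehat T\to\mathcal T_\beta(s),\qquad K\to1,\qquad \varepsilon\to0,\qquad \varepsilon v\to\frac1{8s^{3/2}} .
\]
Consequently
\[
E\to\frac{5(3\beta-2)^2}{48\beta\,s^{3/2}},\qquad \varepsilon G\to\frac3{4s^{3/2}} .
\]
By \cite[Theorem 1.1]{RRV}, $T(t)\to1-F_\beta(s)$ at every continuity point of $F_\beta$. Eq.~\eqref{mainT} gives Eq.~\eqref{TWbound} at these points, and right-continuity extends it to all $s>0$. The ratio $(1-F_\beta)/\mathcal T_\beta$ is also nondecreasing, as a limit of nondecreasing functions.

The size of the error can be compared with the known expansion \cite{BN,Duan}. For fixed $\beta$ and $s\to\infty$,
\[
\ln\frac{1-F_\beta(s)}{\mathcal T_\beta(s)}=-\frac{39\beta^2-18\beta+20}{48\beta}\,s^{-3/2}+O(s^{-3}).
\]
The logarithm of our lower bound has the coefficient $-(45\beta^2-24\beta+20)/(48\beta)$ instead. The two coefficients differ by $(\beta-1)/8$, and they coincide for the GOE. Hence the order $\beta\chi$ of the error in Eq.~\eqref{simple} cannot be improved.

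\section{Conclusion}

For $\beta\ge1$, the large deviation formula for the right tail of $\lambda_{\max}$, prefactor included, bounds the exact tail from above in the Gaussian and Laguerre ensembles of every size. An explicit factor turns it into a lower bound. For the GUE, this makes the asymptotic formula of \cite{NM} the two-sided estimate \eqref{GUE}. For real, complex and quaternionic matrices alike, it gives guaranteed tail probabilities from elementary functions. The upper bound comes from the cooperative structure of the recursion \eqref{chain}, and the lower bound from the positivity of a variance.

The condition $\beta\ge1$ is used in Eqs.~\eqref{mono} and \eqref{riccati} and in Lemma~2, and we make no claim for $\beta<1$. For the density, we have proved $p\le\widehat p$ only when $\beta\ge2$. Some restriction is necessary here, since for $\beta<2/3$ the function $\widehat p$ vanishes at the edge while $p$ does not. Finding the exact range of $\beta$ for both inequalities remains open. The Jacobi ensemble satisfies a similar linear system \cite{Davis,Fbook} and is a natural next case for the method.

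\end{document}
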